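\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Shape preservation without total positivity]{Shape preservation by generalized Bernstein operators without total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main results of Aldaz, Kounchev and Render on generalized Bernstein operators $B_n$ fixing a Haar pair $(f_0,f_1)$. These results are the existence of $B_{n+1}$, with nodes interlacing those of $B_n$; the inequalities
\[
B_nf\ge B_{n+1}f\ge f
\]
for $(f_0,f_1)$-convex $f$; and, on extended Chebyshev spaces, the preservation of $(f_0,f_1)$-convexity when the nodes increase. Existence comes from merging two point masses into one. All three shape properties come from a single sign lemma. The total positivity of the Bernstein basis and Karlin's theorem on totally positive kernels are replaced by one count of zeros, for a combination of three consecutive basis functions.
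\end{abstract}

\maketitle

\section{Introduction}

The Bernstein polynomials
\[
B_nf(x)=\sum_{k=0}^n f\left(\frac kn\right)\binom nk x^k(1-x)^{n-k}
\]
of a convex function $f\in C[0,1]$ are convex, lie above $f$, and decrease with $n$; the last property is due to Temple \cite{Te}. Geometric design also makes use of trigonometric and exponential functions, and so one would like the same properties in an \emph{extended Chebyshev space}. This is a subspace $U_n\subset C^n[a,b]$ of dimension $n+1$ in which no non-zero element has more than $n$ zeros in $[a,b]$, multiplicities included. The roles of $1$ and $x$ are then taken by a \emph{Haar pair} $f_0,f_1\in U_n$, meaning that $f_0>0$ and $f_1/f_0$ is strictly increasing.

Aldaz, Kounchev and Render carried out this extension in \cite{AKR}. Their first main result passes from a Bernstein operator $B_n$ with strictly increasing nodes to an operator $B_{n+1}$ whose nodes interlace them \cite[Theorem 6 and Corollary 7]{AKR}. Their second states that $B_nf\ge B_{n+1}f\ge f$ for $(f_0,f_1)$-convex $f$, and that $B_nf$ is again $(f_0,f_1)$-convex if $U_n$ is an extended Chebyshev space and the nodes increase \cite[Theorems 15, 19 and 22]{AKR}. Each assertion has its own proof there. The deepest is that of convexity preservation, which rests on two quoted theorems: the total positivity of the Bernstein basis (cf.\ \cite{CLM}, \cite{Ma05}), and a theorem of Karlin on the kernels that preserve generalized convexity \cite[p.~284]{Ka}. Mazure \cite{Ma09} has developed the subject through blossoms; according to \cite{AR10} and \cite{AR18}, convexity preservation appears in her Proposition 4.14, for strictly increasing nodes. For the connection between these operators and dimension elevation, see also \cite{AM}.

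Here we prove all the above statements from \cite{AKR}, in their full generality, using only linear algebra, Taylor's formula and the intermediate value theorem.

Section 2 treats existence. When $B_nf$ is written in the Bernstein basis of $U_{n+1}$, each coordinate involves at most two values of $f$. Merging the two point masses into one produces $B_{n+1}$ and the interlacing at once. As in \cite{AKR}, the starting point is the standard degree elevation identity. But we need neither its coefficients, nor the coordinates of $f_0$ and $f_1$ at level $n$, nor any ordering of the nodes.

Section 3 contains the sign lemma: a functional that annihilates $f_0$ and $f_1$, and whose weights have signs $+,-,+$, is non-negative on $(f_0,f_1)$-convex functions. This is a discrete case of the criterion of Karlin and Novikoff \cite{KN}, and we include its few lines of proof. Both inequalities $B_nf\ge B_{n+1}f\ge f$ follow directly, with no limiting argument and no separate computation of $B_nf-B_{n+1}f$. The three point case of the lemma occurs in \cite[Proposition 18]{AKR}. A comparison of two operators coordinate by coordinate also occurs in \cite[Theorem 6]{AR10}, where the Bernstein operator is assumed to exist.

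The principal simplification is in Section 4, where the same lemma yields convexity preservation. The required sign pattern comes from one observation: a combination of three consecutive basis functions with an interior double zero has no zeros left with which to change sign. Passing from consecutive indices to arbitrary ones is an idea familiar from Fekete's criterion for total positivity (cf.\ \cite{Ka}), but here no minor of the basis has to be considered. We have not seen this argument elsewhere. Finally, Section 5 shows that the extended Chebyshev hypothesis in this result cannot simply be omitted.

All functions are real valued, and ``increasing'' means non-decreasing.

\section{Bernstein operators for nested spaces}

Throughout, $n\ge1$, the space $U_n\subset C^n[a,b]$ has dimension $n+1$, and $(f_0,f_1)$ is a Haar pair in $U_n$. We write $\varphi:=f_1/f_0$, and angle brackets denote linear spans.

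\begin{definition}
A \emph{non-negative Bernstein basis} of $U_n$ is a basis $p_{n,0},\dots,p_{n,n}\ge0$ in which $p_{n,k}$ vanishes to order exactly $k$ at $a$ and exactly $n-k$ at $b$. Given such a basis, a \emph{Bernstein operator} fixing $f_0$ and $f_1$ is a map $B_n:C[a,b]\to U_n$ of the form
\begin{equation}\label{defB}
B_nf=\sum_{k=0}^n \alpha_{n,k}f(t_{n,k})\,p_{n,k},\qquad \alpha_{n,k}>0,\quad t_{n,k}\in[a,b],
\end{equation}
with $B_nf_0=f_0$ and $B_nf_1=f_1$. The points $t_{n,k}$ are its \emph{nodes}.
\end{definition}

There is at most one such operator, since the coordinates $\alpha_{n,k}f_j(t_{n,k})$ of $f_j$, $j=0,1$, determine $\varphi(t_{n,k})$, hence $t_{n,k}$ and $\alpha_{n,k}$. Evaluating $B_nf_j=f_j$ at $a$ gives $\varphi(t_{n,0})=\varphi(a)$, so $t_{n,0}=a$. Likewise $t_{n,n}=b$.

An extended Chebyshev space always has a non-negative Bernstein basis. Indeed, prescribing $k$ zeros at $a$ and $n-k$ at $b$ imposes only $n$ linear conditions, and a non-zero solution can have no further zeros. For the same reason, in such a space $p_{n,k}>0$ on $(a,b)$.

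\begin{lemma}\label{ends}
Let $U_n$ have a non-negative Bernstein basis. If $u\in U_n$ is non-negative and vanishes to order exactly $i$ at $a$ and exactly $n-j$ at $b$, then $u=\sum_{k=i}^jc_kp_{n,k}$ with $c_i>0$ and $c_j>0$.
\end{lemma}

\begin{proof}
By Taylor's formula, the first non-zero term in the expansion of $u$ determines the order of $u$ at $a$ and its sign near $a$. The last non-zero term does the same at $b$.
\end{proof}

\begin{theorem}\label{exist}
Let $U_n\subset U_{n+1}\subset C^{n+1}[a,b]$ both have non-negative Bernstein bases, and let $B_n:C[a,b]\to U_n$ be a Bernstein operator fixing $f_0$ and $f_1$. Then there is a Bernstein operator $B_{n+1}:C[a,b]\to U_{n+1}$ fixing $f_0$ and $f_1$. For $1\le k\le n$, its node $t_{n+1,k}$ lies between $t_{n,k-1}$ and $t_{n,k}$, strictly so if these differ. In particular, if the nodes of $B_n$ are strictly increasing, then
\[
a=t_{n+1,0}=t_{n,0}<t_{n+1,1}<t_{n,1}<\dots<t_{n+1,n}<t_{n,n}=t_{n+1,n+1}=b.
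\]
\end{theorem}

\begin{proof}
By Lemma \ref{ends}, applied in $U_{n+1}$, each $p_{n,k}$ is a combination of $p_{n+1,k}$ and $p_{n+1,k+1}$ with strictly positive coefficients. Hence (\ref{defB}) can be written as
\begin{equation}\label{raise}
B_nf=\sum_{k=0}^{n+1}L_k(f)\,p_{n+1,k},\qquad L_k(f)=\lambda_kf(t_{n,k-1})+\mu_kf(t_{n,k}),
\end{equation}
with $\lambda_k,\mu_k>0$, the first term of $L_0$ and the second term of $L_{n+1}$ being absent. Since $f_1=\varphi f_0$, the quotient $L_k(f_1)/L_k(f_0)$ is a mean, with strictly positive weights, of the values of $\varphi$ at the nodes occurring in $L_k$. As $\varphi$ is continuous and strictly increasing, this mean equals $\varphi(t_{n+1,k})$ for a point $t_{n+1,k}$ between those nodes, and strictly between them if they differ. Put $\alpha_{n+1,k}:=L_k(f_0)/f_0(t_{n+1,k})>0$. Then
\begin{equation}\label{merge}
L_k(f)-\alpha_{n+1,k}f(t_{n+1,k})=0\qquad\text{for } f=f_0,\,f_1.
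\end{equation}
So $B_{n+1}f:=\sum_{k=0}^{n+1}\alpha_{n+1,k}f(t_{n+1,k})p_{n+1,k}$ agrees with $B_nf$ for $f=f_0,f_1$, and therefore fixes both functions.
\end{proof}

In the next result the Haar condition need not be assumed. It holds after changing the signs of $f_0$ and $f_1$ if necessary, which does not affect whether they are fixed.

\begin{corollary}\label{chain}
Let $f_0,\dots,f_n\in C^n[a,b]$ be such that $U_k:=\langle f_0,\dots,f_k\rangle$ is an extended Chebyshev space of dimension $k+1$ for $0\le k\le n$. Then there are Bernstein operators $B_k:C[a,b]\to U_k$, $1\le k\le n$, fixing $f_0$ and $f_1$. Their nodes increase strictly, and those of consecutive operators interlace strictly.
\end{corollary}

\begin{proof}
The function $f_0$ has no zeros, and $f_1-cf_0$ has at most one for each $c\in\mathbb R$. Thus $\varphi$ is injective, and $(f_0,f_1)$ is a Haar pair up to signs. The operator
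\[
B_1f:=f(a)\frac{p_{1,0}}{p_{1,0}(a)}+f(b)\frac{p_{1,1}}{p_{1,1}(b)}
\]
fixes $p_{1,0}$ and $p_{1,1}$, hence all of $U_1$. Now apply Theorem \ref{exist} repeatedly.
\end{proof}

\section{Sign patterns and generalized convexity}

For $x<y$ in $[a,b]$ we have $d(x,y):=f_0(x)f_1(y)-f_0(y)f_1(x)>0$.

\begin{definition}
A function $f\in C[a,b]$ is \emph{$(f_0,f_1)$-convex} if
\begin{equation}\label{defD}
D_{x,y,z}(f):=d(y,z)f(x)-d(x,z)f(y)+d(x,y)f(z)\ge0
\end{equation}
whenever $a\le x<y<z\le b$.
\end{definition}

Here $D_{x,y,z}(f)$ is the usual determinant of the values of $f_0,f_1,f$ at $x,y,z$, expanded along its last row. In particular, $D_{x,y,z}$ annihilates $f_0$ and $f_1$.

The following is the sign lemma announced in the introduction (cf.\ \cite{KN}). The points in it need not be distinct or listed in order.

\begin{lemma}\label{sign}
Let $\Lambda(f)=\sum_{k=0}^m c_kf(x_k)$, with $x_k\in[a,b]$, annihilate $f_0$ and $f_1$. Suppose there are no indices $i,k,j$ with
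\[
x_i<x_k<x_j\qquad\text{and}\qquad c_i<0,\quad c_k>0,\quad c_j<0.
\]
Then $\Lambda(f)\ge0$ for every $(f_0,f_1)$-convex $f$.
\end{lemma}

\begin{proof}
If no weight $c_k$ is negative, then $\Lambda(f_0)=0$ forces $\Lambda=0$. Otherwise, let $[s,t]$ be the smallest interval containing the points of negative weight. If this is a single point, extend it to one side within $[a,b]$, so slightly that no $x_k$ lies in its interior. Now $s<t$, the points of negative weight lie in $[s,t]$, and those of positive weight lie outside $(s,t)$.

Since $d(s,t)\ne0$, we may subtract from $f$ an element of $\langle f_0,f_1\rangle$ so that $f(s)=f(t)=0$. Then (\ref{defD}), applied to $s$, $t$ and any third point, says that $f\le0$ on $[s,t]$ and $f\ge0$ outside $(s,t)$. Thus every term $c_kf(x_k)$ is non-negative.
\end{proof}

\begin{theorem}\label{ineq}
Let $f\in C[a,b]$ be $(f_0,f_1)$-convex. Every Bernstein operator $B_n$ fixing $f_0$ and $f_1$ satisfies $B_nf\ge f$. In the setting of Theorem \ref{exist},
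\[
B_nf\ge B_{n+1}f\ge f.
\]
\end{theorem}

\begin{proof}
For fixed $x$, the functional $f\mapsto B_nf(x)-f(x)$ annihilates $f_0$ and $f_1$ and has only one negative weight. So Lemma \ref{sign} gives $B_nf\ge f$, and likewise $B_{n+1}f\ge f$. For the same reason, the left hand side of (\ref{merge}) is non-negative for $(f_0,f_1)$-convex $f$. By (\ref{raise}), it is the coefficient of $p_{n+1,k}\ge0$ in $B_nf-B_{n+1}f$.
\end{proof}

\section{Double zeros and preservation of convexity}

Let $U_n$ now be an extended Chebyshev space. For polynomials, the next lemma holds with $\theta_k=1/2$ and is the inequality between the geometric and arithmetic means.

\begin{lemma}\label{three}
Let $U_n$ be an extended Chebyshev space, fix $y\in(a,b)$, and put $q_k:=p_{n,k}/p_{n,k}(y)$. For each $0<k<n$ there is a $\theta_k\in(0,1)$ such that
\[
w_k:=(1-\theta_k)q_{k-1}-q_k+\theta_kq_{k+1}\ge0\quad\text{on }[a,b].
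\]
\end{lemma}

\begin{proof}
The three dimensional space $\langle q_{k-1},q_k,q_{k+1}\rangle$ contains a function $w\ne0$ with $w(y)=w'(y)=0$. It vanishes to order at least $k-1$ at $a$, at least $2$ at $y$, and at least $n-k-1$ at $b$. These orders add up to $n$, so they are exact and there are no other zeros. Hence $w$ does not change sign, and we may take $w\ge0$. By Lemma \ref{ends}, the coefficients of $q_{k-1}$ and $q_{k+1}$ are strictly positive. Scale $w$ so that their sum is $1$. Then $w(y)=0$ shows that the coefficient of $q_k$ is $-1$.
\end{proof}

\begin{theorem}\label{convex}
Let $U_n$ be an extended Chebyshev space, and let $B_n:C[a,b]\to U_n$ be a Bernstein operator fixing $f_0$ and $f_1$, with $t_{n,0}\le\dots\le t_{n,n}$. Then $B_n$ maps $(f_0,f_1)$-convex functions to $(f_0,f_1)$-convex functions.
\end{theorem}

\begin{proof}
Fix $a\le x<y<z\le b$, take $q_k$ and $w_k$ from Lemma \ref{three}, and write $D:=D_{x,y,z}$ and $e_k:=D(q_k)$. The only negative weight of $D$ is at $y$, where $w_k$ vanishes. So $D(w_k)\ge0$, that is,
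\[
\theta_k(e_{k+1}-e_k)\ge(1-\theta_k)(e_k-e_{k-1}),\qquad 0<k<n.
\]
Thus, once the sequence $e_0,\dots,e_n$ rises strictly, it continues to do so. In particular, no positive term lies between two negative ones. Since the nodes increase, the functional
\[
\Lambda(f):=D(B_nf)=\sum_{k=0}^n\alpha_{n,k}\,p_{n,k}(y)\,e_k\,f(t_{n,k})
\]
satisfies the sign condition of Lemma \ref{sign}. It annihilates $f_0$ and $f_1$, because $B_n$ fixes them. Hence $D(B_nf)\ge0$ for every $(f_0,f_1)$-convex $f$.
\end{proof}

This completes the proof of the main results of \cite{AKR}.

\begin{remark}
Total positivity is also used in \cite[Theorem 24]{AKR}. That result says that under the hypotheses of Theorem \ref{convex}, if $g\in\langle f_0,f_1\rangle$ is strictly positive and $f/g$ is monotone, then so is $(B_nf)/g$. For this, two consecutive basis functions suffice.

Assume that $f/g$ increases, fix $a<x<y<b$, and define $q_k$ as before. The function $q_{k+1}-q_k$ already has $n$ zeros at $a$, $y$ and $b$, and it is negative just to the right of $a$, so it is negative at $x$. Therefore $r_k:=1/g(y)-q_k(x)/g(x)$ increases with $k$. So does $(f/g)(t_{n,k})$, and hence there is a constant $c$ with $r_k\,(f-cg)(t_{n,k})\ge0$ for all $k$. Since $B_ng=g$,
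\[
\frac{B_nf(y)}{g(y)}-\frac{B_nf(x)}{g(x)}=\sum_{k=0}^n\alpha_{n,k}\,p_{n,k}(y)\,r_k\,(f-cg)(t_{n,k})\ge0.
\]
\end{remark}

\section{Non-negative Bernstein bases and failure of convexity preservation}

Theorems \ref{exist} and \ref{ineq} ask only for non-negative Bernstein bases, while Theorem \ref{convex}, like \cite[Theorem 22]{AKR}, asks for an extended Chebyshev space. The weaker assumption would not be enough.

\begin{example}
On $[0,1]$ let $r(x):=3x^2(1-x)^2$, and let $U_2$ be spanned by
\[
p_{2,0}=(1-x)^2+r,\qquad p_{2,1}=x(1-x)-r,\qquad p_{2,2}=x^2+r.
\]
As $3x(1-x)<1$, this is a non-negative Bernstein basis. The operator
\[
B_2f=f(0)\,p_{2,0}+2f(1/2)\,p_{2,1}+f(1)\,p_{2,2}
\]
fixes $1$ and $x$ and has strictly increasing nodes. The space $U_3:=U_2+\langle xp_{2,1}\rangle$ also has a non-negative Bernstein basis, consisting of
\[
p_{3,2}=xp_{2,1},\qquad p_{3,3}=p_{2,2}-4p_{3,2}=x^3(12x^2-21x+10)
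\]
and their reflections in $1/2$. So all the hypotheses of Theorem \ref{exist} hold. However, $B_2$ maps the convex function $x(2x-1)$ to $p_{2,2}$, and $p_{2,2}''(1/2)=-1$.
\end{example}

\end{document}
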